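\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Aggregation with degenerate diffusion]{Convergence and non-convergence to steady states in a nonlocal aggregation model with degenerate diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

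\begin{abstract}
We study bounded solutions of an aggregation equation with nonlinear diffusion in a bounded convex domain with no-flux boundary conditions. Gal proved that each of them converges to a single steady state if the diffusion is analytic and non-degenerate. We extend this theorem to degenerate diffusion, provided that one limit point $u_*$ is either positive or, for kernels such as the Newtonian, Bessel and Gaussian ones, has a regular free boundary. In both cases
\[
\|u(t)-u_*\|_{L^\infty(\Omega)}\le C(1+t)^{-\rho}\quad\text{for some }\rho>0 .
\]
The proof rests on a {\L}ojasiewicz inequality which allows for vacuum. We then show that the extension is false without a further hypothesis. For the diffusion $\Delta u^m$ with $m>1$, $m\neq2$, in every dimension $d\ge4$, we construct a smooth convex domain, a smooth attractive radial kernel and a bounded solution whose center of mass oscillates forever.
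\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+\nabla\cdot(u\,\nabla\K*u)=\Delta A(u)+\varepsilon\Delta u\quad\text{in }\Omega\times(0,\infty),
\end{equation}
where $\Omega\subset\R^d$ is bounded and convex and $\varepsilon\ge0$, subject to
\begin{equation}\label{bc}
\big(\nabla(A(u)+\varepsilon u)-u\,\nabla\K*u\big)\cdot n=0\ \text{ on }\partial\Omega\times(0,\infty),\qquad u|_{t=0}=u_0 .
\end{equation}
Here $u$ is a population density. The radial nonincreasing kernel $\K$ describes attraction, $A(y)\sim y^m$ with $m>1$ describes dispersal caused by crowding, and $\varepsilon$ measures random motion. Groups with sharp edges, surrounded by empty space, occur only when $\varepsilon=0$ (see \cite{TBL}). If $\K$ is the Newtonian potential, \eqref{eq} is a parabolic-elliptic Patlak--Keller--Segel model.

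Gal \cite{Gal} constructed a global attractor for \eqref{eq}--\eqref{bc} for all $\varepsilon\ge0$. For $\varepsilon>0$ and analytic $A$ he also proved that every bounded solution converges to a single steady state, at an algebraic rate \cite[Theorem 5.1]{Gal}. That proof needs a positive lower bound on the limit points. When $\varepsilon=0$ a steady state may vanish on an open set. The free energy is then not analytic near it, and the dissipation carries a vanishing weight. It is natural to ask:
\begin{equation}\label{Q}
\text{\emph{does every bounded solution still converge when $\varepsilon=0$?}}
\end{equation}

Our first aim is a convergence theorem which allows for vacuum. We call a steady state \emph{regular} if it is positive, or if the kernel is analytic away from the origin, the drift does not vanish in the vacuum, and the free boundary meets $\partial\Omega$ transversally or touches it from one side (Definition \ref{def:reg}). Theorem \ref{thm:conv} states that a bounded solution with one regular limit point $u_*$ satisfies
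\[
\|u(t)-u_*\|_{L^\infty(\Omega)}\le C(1+t)^{-\rho}.
\]
For $\varepsilon>0$ every nonzero steady state is positive, so this contains Gal's result. We assume no symmetry, no convexity of the energy, and no uniqueness or stability of $u_*$. In Section \ref{sec:ball} we verify the hypothesis for strictly attractive kernels in a ball. In particular, in a ball every bounded solution of the degenerate Patlak--Keller--Segel model converges.

Our second aim is to answer \eqref{Q}. The answer is no. Theorem \ref{thm:non} gives a counterexample with $A(y)=y^m$, a convex $C^\infty$ domain and a radial nonincreasing $C^\infty$ kernel, for all $d\ge4$ and all $m>1$ except $m=2$. These data satisfy all the hypotheses of \cite{Gal}, so adding $\varepsilon\Delta u$ with any $\varepsilon>0$ makes every solution converge. We do not settle \eqref{Q} for $d\le3$, for $A(y)=y^2$, or for general analytic kernels and domains.

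Let us place these results among earlier ones. Well-posedness is due to Bertozzi and Slep\v{c}ev \cite{BS} and to Bedrossian, Rodr\'iguez and Bertozzi \cite{BRB}. The method of {\L}ojasiewicz and Simon \cite{Lo,Si} was applied to chemotaxis in \cite{FLP} and to nonlocal free energies in \cite{GG}. Choi, Jeong and Seo \cite{CJS} recently developed it in Wasserstein space for McKean--Vlasov equations with linear diffusion on the torus. Our treatment of positive limit points is close in spirit to these works and to \cite{Gal}; the new case is that of a free boundary. For local degenerate equations see \cite{FS}.

For nonlocal equations with degenerate diffusion, the convergence results that we know rely on displacement convexity \cite{CMV}, on a smallness condition which excludes vacuum \cite{CW}, or on uniqueness of the steady state. In $\R^d$, steady states of strictly attractive kernels are radial \cite{CHVY}. They are unique up to translation if $m\ge2$, but need not be if $1<m<2$ \cite{DYY}. In the range of uniqueness Deng obtained a spectral gap \cite{D1} and, in one dimension, exponential convergence \cite{D2}. Gradient inequalities at compactly supported states are proposed as a problem in \cite{D1}. Proposition \ref{prop:LS} is a local inequality of this kind, although its exponent is not sharp.

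Bounded non-convergent trajectories are known for semilinear heat equations with non-analytic nonlinearities \cite{PS} and for a nonlocal differential equation without diffusion \cite{PP}. We know of no earlier example for \eqref{eq}--\eqref{bc}. Our construction uses successive small perturbations, in the manner of Anosov and Katok \cite{AK}. Repeated modification of the tail of a kernel appears in \cite{DYY}, and the convex walls that we use resemble the examples of \cite{BP}.

\section{Weak solutions and steady states}

The letters $C$ and $\kappa$ denote large and small positive constants. Densities are extended by zero outside their domain. We work under the following hypotheses, taken from \cite{Gal}.

\begin{description}
\item[H1] $\Omega\subset\R^d$ is bounded, convex and of class $C^1$.
\item[H2] $A\in C^1[0,\infty)$ is real analytic on $(0,\infty)$, $A(0)=0$, and $\kappa y^{m-1}\le A'(y)\le Cy^{m-1}$ for some $m>1$.
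\item[H3] $\K(x)=k(|x|)$ belongs to $W^{1,1}_{\rm loc}(\R^d)\cap C^3(\R^d\setminus\{0\})$, $k$ is nonincreasing, $k''(r)$ and $k'(r)/r$ are monotone near $0$, and $|D^3\K(x)|\le C|x|^{-d-1}$.
\end{description}

We need no subcriticality condition, since we consider bounded solutions only. By (H3), on bounded sets,
\begin{equation}\label{Kbound}
|\nabla\K(x)|\le C|x|^{1-d}\big(1+|\log|x||\big).
\end{equation}
Thus $\K\in L^r_{\rm loc}$ for some $r>1$, and $u\mapsto\K*u$ is continuous from $L^\infty(\Omega)$ to $C^1_{\rm loc}(\R^d)$. By convexity, $(\nabla\K*u)\cdot n\le0$ on $\partial\Omega$ when $u\ge0$.

Put
\[
A_\varepsilon(y)=A(y)+\varepsilon y,\qquad p(y)=\int_0^y\frac{A'(s)}s\,ds+\varepsilon\log y,\qquad\Phi(y)=\int_0^yp(s)\,ds,
\]
and let $\Pi(s)=\sup_{y\ge0}(sy-\Phi(y))$. Then $\Pi'$ is the inverse of $p$, extended by zero to $(-\infty,0]$ if $\varepsilon=0$, and $\Pi(p(y))=A_\varepsilon(y)$. If $\varepsilon=0$ and $q=1/(m-1)$, then
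\begin{equation}\label{Pi}
\Pi'(s)\asymp s^q,\qquad\Pi''(s)\asymp s^{q-1}\qquad(s>0).
\end{equation}
The energy, the flux and the dissipation are
\begin{gather*}
\E(u)=\int\Phi(u)-\frac12\int u\,\K*u,\\
\J(u)=\nabla A_\varepsilon(u)-u\,\nabla\K*u,\qquad\D(u)=\int_{\{u>0\}}\frac{|\J(u)|^2}u .
\end{gather*}

\begin{definition}
A weak solution is a function $u\ge0$, bounded on bounded time intervals, with $A_\varepsilon(u)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, $\partial_tu\in L^2_{\rm loc}([0,\infty);H^1(\Omega)^*)$, $u(0)=u_0$, and
\[
\langle\partial_tu,w\rangle+\int_\Omega\J(u)\cdot\nabla w=0\quad\text{for all }w\in H^1(\Omega)\text{ and a.e. }t.
\]
It is called bounded if $u\in L^\infty(\Omega\times(0,\infty))$. A steady state is a function $0\le u\in C(\Ob)$ with $A_\varepsilon(u)\in H^1(\Omega)$ and $\J(u)=0$.
\end{definition}

We use the following known facts. For (i) see \cite{BS,BRB} and \cite[Theorems 2.5 and 4.1]{Gal}. For (ii) and (iii) see \cite{BS,PV} and \cite[Lemma 3.3 and Theorem 3.5]{Gal}. For (iv) see \cite{BH,V}.

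\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item[(i)] Weak solutions are unique, conserve the mass $M=\int u_0$, and satisfy
\begin{equation}\label{energy}
\E(u(t))+\int_s^t\D(u(\tau))\,d\tau\le\E(u(s)),\qquad0\le s\le t.
\end{equation}
\item[(ii)] A bounded solution is uniformly H\"older continuous on $\Ob\times[1,\infty)$.
\item[(iii)] If $\K$ is smooth and $u_0$ is H\"older continuous, the solution exists, is bounded, and is uniformly H\"older continuous on $\Ob\times[0,\infty)$. The bounds depend only on $A_\varepsilon$, on $\|\nabla\K\|_\infty$, on the H\"older norm of $u_0$, and on the size and $C^2$ character of $\Omega$.
\item[(iv)] For $\partial_tu=\Delta u^m-\nabla\cdot(uV)$ with a given drift $V$, Lipschitz in $x$, and no-flux conditions, the comparison principle holds and supports propagate with finite speed.
\end{enumerate}
\end{proposition}

Let $\omega(u_0)$ be the set of limit points in $C(\Ob)$ of a bounded solution as $t\to\infty$. By (ii) it is nonempty, compact and connected. It consists of steady states. Indeed, \eqref{energy} gives $\int_t^{t+1}\|\J(u)\|_2^2\to0$. So if $u(t_k)\to u_*$, then $u(t_k+\cdot)\to u_*$ uniformly on $\Ob\times[0,1]$, and we can pass to the limit in $\nabla A_\varepsilon(u)=\J(u)+u\nabla\K*u$.

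For a steady state $u_*$, the function $p(u_*)-\K*u_*$ is constant on each component of $\{u_*>0\}$. If $\varepsilon>0$, then $p(0+)=-\infty$, and so every nonzero steady state is positive on $\Ob$.

\section{Convergence to steady states}\label{sec:conv}

We call $\K$ \emph{sectorially analytic} if, for some $r_0>\diam\Omega$ and $\theta_0>0$, the profile $k$ extends holomorphically to $\{0<|r|<r_0,\ |\arg r|<\theta_0\}$ and satisfies $|k'(r)|\le C|r|^{1-d}$ there. Examples are the Newtonian and Bessel potentials, $e^{-|x|}$ and $e^{-|x|^2}$. The \emph{free boundary} $\Sigma$ of a steady state $u_*$ is the boundary of $\{u_*>0\}$ relative to $\Ob$.

\begin{definition}\label{def:reg}
A nonzero steady state $u_*$ is regular if
\begin{enumerate}
\item[(a)] $u_*>0$ on $\Ob$,
\end{enumerate}
or if $\K$ is sectorially analytic, $\nabla\K*u_*\ne0$ on the nonempty set $\{u_*=0\}\subset\Ob$, and one of the following holds:
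\begin{enumerate}
\item[(b)] near each point of $\Sigma\cap\partial\Omega$, the surface $\partial\Omega$ is real analytic and $\nabla\K*u_*$ is not normal to it;
\item[(c)] $u_*=0$ on $\partial\Omega$, and there is $e\in\R^d$ with $e\cdot\nabla\K*u_*<0$ on $\Sigma\cap\partial\Omega$.
\end{enumerate}
\end{definition}

The set $\Sigma\cap\partial\Omega$ may be empty. Case (c) covers a group which has been pushed off the wall until it just touches it.

\begin{theorem}\label{thm:conv}
Assume (H1)--(H3), and let $\varepsilon\ge0$. Let $u$ be a bounded solution of \eqref{eq}--\eqref{bc} such that $\omega(u_0)$ contains a regular steady state $u_*$. Then there are $C,\rho>0$ such that
\begin{equation}\label{rate}
\|u(t)-u_*\|_{L^\infty(\Omega)}\le C(1+t)^{-\rho}\quad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The theorem will follow from a gradient inequality. Fix a regular $u_*$ of mass $M$. Let $\mathcal U_\delta$ be the set of $0\le u\in C(\Ob)$ of mass $M$ with $A_\varepsilon(u)\in H^1(\Omega)$ and $\|u-u_*\|_\infty\le\delta$.

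\begin{proposition}\label{prop:LS}
There are $\delta,C>0$ and $\theta\in(0,\frac12)$ such that
\[
\E(u)-\E(u_*)\le C\,\D(u)^{\frac1{2(1-\theta)}}\quad\text{for all }u\in\mathcal U_\delta .
\]
\end{proposition}

We first compare $u$ with the equilibrium in its own potential. We then compare that equilibrium with a finite-dimensional family, on which the energy is analytic. We begin with the structure of $u_*$.

\begin{lemma}\label{lem:structure}
There is $\lambda_*\in\R$ such that $u_*=\Pi'(c_*)$ on $\Ob$, where $c_*=\K*u_*+\lambda_*$. In cases (b) and (c), the set $\{u_*>0\}$ is connected, $\Sigma=\{c_*=0\}\cap\Ob$, and there is a smooth vector field $Z$ with
\[
Z\cdot n<0\ \text{ on }\partial\Omega,\qquad Z\cdot\nabla c_*>0\ \text{ on }\{u_*=0\}.
\]
\end{lemma}

\begin{proof}
Case (a) is clear. Otherwise $\varepsilon=0$. Take for $Z$ a smooth approximation of $\nabla\K*u_*-\kappa(x-x_0)$, with $x_0\in\Omega$ and $\kappa$ small. The forward flow of $Z$ preserves $\Ob$. Inside $\{u_*=0\}$ it increases $\K*u_*$ at a definite rate, so every trajectory enters some component $O$ of $\{u_*>0\}$.

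The trajectory never leaves $O$. Indeed, $p(u_*)=\K*u_*+\lambda_O$ is positive in $O$, while on the relative boundary of $O$ it vanishes and has a positive derivative along $Z$. The basins of the components are therefore disjoint open sets which cover $\Ob$. So there is only one component, and we put $\lambda_*=\lambda_O$. A point outside $\overline O$ flows to $\Sigma$ while $c_*$ increases strictly. Hence $c_*<0$ at such a point.
\end{proof}

In cases (a) and (b), put $\Omega'=\Omega$. In case (c), let $\Omega'$ be a thin convex neighborhood of $\Ob$. In that case $c_*\le0$ on $\partial\Omega$, and $c_*$ is nonincreasing along outer normals. At its zeros on $\partial\Omega$ its gradient is normal and nonzero. Thus $c_*<0$ outside $\Ob$. So in all cases $u_*=\Pi'(c_*)$ on $\Omega'$.

Let $\gamma=0$ in case (a), and $\gamma=(1-q)_+<1$ otherwise. Let $\mathcal N$ be a small ball around $c_*$ in $C^1(\overline{\Omega'})$. For $c\in\mathcal N$ we have
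\begin{equation}\label{frost}
\Pi''(c)\le C|c|^{-\gamma},\qquad\int_{\Omega'\cap B(x,r)}|c|^{-\gamma}\le Cr^{d-\gamma}\quad(x\in\Omega',\ r\le1).
\end{equation}
To see the second bound, note that near each point of $\Sigma$ one directional derivative of $c$ is bounded below, and integrate along lines in that direction.

Define the Fenchel gap $h(u,c)=\Phi(u)+\Pi(c)-uc\ge0$.

\begin{lemma}\label{lem:gap}
There is $\alpha>0$ such that the following holds for small $\delta$. For each $u\in\mathcal U_\delta$ with $\D=\D(u)\le1$, there is $\lambda\in\R$ such that $c=\K*u+\lambda$ and $\bar u=\Pi'(c)$ satisfy
\[
\|u-\bar u\|_{L^1(\Omega')}\le C\D^{1/2},\qquad\int_{\Omega'}h(u,c)\le C\D^{1/2+\alpha}.
\]
Moreover, $\lambda\to\lambda_*$ uniformly as $\delta\to0$.
\end{lemma}

\begin{proof}
Write $s=p(u)$, $\mu=s-c$ and $h=h(u,c)=\int_c^s(t-c)\Pi''(t)\,dt$.

\emph{Step 1} (Away from the vacuum). In case (a), let $O=\Omega$. Otherwise choose $\kappa_0>0$ such that $Z\cdot\nabla c_*\ge2\kappa_0$ on $\{c_*\le\delta_1\}$ for all small $\delta_1>0$. We fix $\delta_1$ in Step 3. Let $O$ be a connected finite union of intersections of balls with $\Omega$, such that
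\[
\{c_*\ge\delta_1\}\cap\Omega\subset O,\qquad\overline O\subset\{u_*>0\}.
\]
Choose $\lambda$ so that $\int_O\mu=0$. Then $\lambda\to\lambda_*$ as $\delta\to0$. For small $\delta$ we have $u\ge\kappa$ and $\nabla\mu=\J(u)/u$ on $O$. By Poincar\'e's inequality,
\begin{equation}\label{core}
\int_Oh\le C\int_O\mu^2\le C\D .
\end{equation}
In case (a) we also have $(u-\bar u)^2\le Ch$, and the proof is complete.

\emph{Step 2} (Pointwise bounds). Let
\[
\ell=\max(s,c),\qquad Q=\int_c^s(t-c)\Pi'(t)\,dt\ge0 .
\]
Restrict the integral defining $h$ to the third quarter of the interval between $s$ and $c_+$. By \eqref{Pi},
\[
h\ge\kappa|\mu|\,|s-c_+|\,\ell^{q-1},\qquad|u-\bar u|\le C|s-c_+|\,\ell^{q-1}.
\]
We now use $\Pi'(t)\le Ct\,\Pi''(t)$ for $t>0$, and treat $c\ge0$ and $c<0$ separately. Since $s$ and $c$ are bounded, we get
\begin{equation}\label{point}
Q\le C\ell h,\qquad u\mu^2\le Ch,\qquad(u-\bar u)^2\le C|c|^{-\gamma}h .
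\end{equation}
The constants do not depend on $\delta_1$.

\emph{Step 3} (Near and in the vacuum). The quantity $Q$ is a $C^1$ function of $(A(u),c)$, with partial derivatives $\mu$ and $\Pi(c)-A(u)$. Also $h=\mu u-A(u)+\Pi(c)$. Hence $Q\in H^1(\Omega)$ and
\[
\nabla Q=\mu\,\J(u)+h\,\nabla c .
\]
Multiply by $Z$ and integrate. The boundary term is nonpositive, so
\[
\int_\Omega h\,Z\cdot\nabla c\le\|\dv Z\|_\infty\int_\Omega Q+\|Z\|_\infty\Big(\int_\Omega u\mu^2\Big)^{1/2}\D^{1/2}.
\]
For small $\delta$ we have $Z\cdot\nabla c\ge\kappa_0$ and $\ell\le2\delta_1$ on $\Omega\setminus O$. Choose $\delta_1$ so small that $\|\dv Z\|_\infty Q\le\kappa_0h/2$ there. Then \eqref{core} and \eqref{point} give
\[
\int_\Omega h\le C\D+C\Big(\D\int_\Omega h\Big)^{1/2},
\]
and so $\int_\Omega h\le C\D$. By \eqref{point}, \eqref{frost} and the Cauchy--Schwarz inequality, $\|u-\bar u\|_{L^1(\Omega)}\le C\D^{1/2}$. This proves the lemma in case (b).

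\emph{Step 4} (One-sided contact). In case (c), the set $\{c>0\}\cap(\Omega'\setminus\Omega)$ lies in a small neighborhood of $\Sigma\cap\partial\Omega$, where $\partial_ec\le-\kappa$. We have $\int_{\Omega'}\bar u\,\partial_ec=\int_{\Omega'}\partial_e\Pi(c)=0$. Since $\nabla\K$ is odd, we also have $\int u\,\partial_ec=0$. Therefore
\[
\kappa\int_{\Omega'\setminus\Omega}\bar u\le\int_\Omega(\bar u-u)\,\partial_ec\le C\D^{1/2}.
\]
The function $c$ is Lipschitz, and every point of $\Omega'\setminus\Omega$ is the center of half-balls which miss $\Omega$. Hence $(\sup_{\Omega'\setminus\Omega}c_+)^{q+d}\le C\D^{1/2}$. On $\Omega'\setminus\Omega$ we have $h=\Pi(c)\le c_+\bar u$, and the lemma follows.
\end{proof}

Next we perform a reduction of Lyapunov--Schmidt type. By \eqref{Kbound} and \eqref{frost}, we can write $\K=\K_0+\K_1$, where $\K_1$ is an even polynomial and
\begin{equation}\label{small}
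\int_{\Omega'}\big(|\K_0|+|\nabla\K_0|\big)(x-y)\,\Pi''(c(y))\,dy\le\frac12\qquad(x\in\Omega',\ c\in\mathcal N).
\end{equation}
To do so, smooth $\K$ in a small ball around the origin and then approximate it in $C^1$. Let $\mathcal P$ be the space of polynomials of degree at most $\deg\K_1$. Put $a_*=(\K_1*u_*,\lambda_*)\in\mathcal P\times\R$.

\begin{lemma}\label{lem:red}
For $a=(P,\lambda)$ near $a_*$ there is $c_a\in\mathcal N$, with $c_{a_*}=c_*$, such that $v_a=\Pi'(c_a)1_{\Omega'}$ satisfies
\[
c_a=\K_0*v_a+P+\lambda\quad\text{in }\Omega',
\]
and such that the function $j(a)=\E(v_a)+\lambda\big(M-\int v_a\big)$ is real analytic.
\end{lemma}

\begin{proof}
The map $c\mapsto\Pi'(c)$ is not analytic. As is usual in free boundary problems, we therefore fix the free boundary by a change of variables.

\emph{Step 1} (Deformations). In case (a), let $Y=0$ and $\chi=0$. Otherwise, a partition of unity gives a smooth field $Y$, supported near $\Sigma$ and tangent to $\partial\Omega'$, such that $Y\cdot\nabla c_*\ge0$ in $\overline{\Omega'}$, with strict inequality on $\Sigma$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $\Sigma$, and supported where $Y\cdot\nabla c_*>0$. In all cases
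\[
\beta:=1-\chi+Y\cdot\nabla c_*>0\quad\text{on }\overline{\Omega'}.
\]
Let $\mathsf d$ be the signed distance to $\partial\Omega'$. Let $\chi_1$ be a smooth cutoff, equal to $1$ on $\partial\Omega'\cap\supp Y$ and supported where $\mathsf d$ is analytic. With $x'=x+tY(x)$, set
\[
\varphi(x,t)=x'-\chi_1(x)\big[\mathsf d(x')-\mathsf d(x)-tY(x)\cdot\nabla\mathsf d(x)\big]\nabla\mathsf d(x').
\]
This map is smooth in $x$ and holomorphic in small $t$, and $\varphi(x,t)=x+tY(x)+O(t^2)$. For real $t$ it sends $\partial\Omega'$ into itself. For small complex $f\in W^{1,\infty}(\Omega')$ define
\[
T_f(x)=\varphi(x,-f(x)),\qquad\tilde c_f=c_*+(1-\chi)f,\qquad\tilde v_f=\Pi'(\tilde c_f).
\]
For real $f$, the map $T_f$ is Lipschitz-close to the identity and preserves the boundary. It is therefore a bi-Lipschitz homeomorphism of $\Omega'$.

\emph{Step 2} (Analyticity). On $\supp(1-\chi)$, the values of $c_*$ lie in a compact set on which $\Pi'$ is analytic. So $\tilde v_f$, $\Phi(\tilde v_f)$ and $\det DT_f$ are holomorphic functions of $f$ with values in $L^\infty$. Put
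\[
\mathcal F(f,a)(x)=\tilde c_f(x)-\int_{\Omega'}\K_0(T_fx-T_fy)\,\tilde v_f(y)\det DT_f(y)\,dy-P(T_fx)-\lambda .
\]
In case (a) we have $T_f=\mathrm{id}$, and $\mathcal F$ is clearly holomorphic with values in $W^{1,\infty}$.

In the other cases, $T_fx-T_fy=x-y+O(\|f\|_{W^{1,\infty}}|x-y|)$. So the complex length $(\sum_i(T_fx-T_fy)_i^2)^{1/2}$ lies in the sector where $k$ is holomorphic, and its modulus is comparable to $|x-y|$. The $x$-gradient of the integrand is thus bounded by $C|x-y|^{1-d}$. Hence $\mathcal F$ is locally bounded in $W^{1,\infty}$. Its point values are holomorphic, so $\mathcal F$ is holomorphic.

\emph{Step 3} (Inversion). We have $\mathcal F(0,a_*)=0$. The derivative of $T_f$ at $f=0$ in the direction $f$ is $\xi=-fY$, which is tangent to the boundary. Also $\nabla u_*=\Pi''(c_*)\nabla c_*$. Differentiate under the integral and integrate by parts in $y$, which \eqref{small} justifies. This gives
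\begin{align*}
D_f\mathcal F(0,a_*)f&=(1-\chi)f-\xi\cdot\nabla c_*-\K_0*\big(\Pi''(c_*)(1-\chi)f-\xi\cdot\nabla u_*\big)\\
&=\beta f-\K_0*(\Pi''(c_*)\beta f).
\end{align*}
By \eqref{small}, the operator $g\mapsto\K_0*(\Pi''(c_*)g)$ is a contraction of $L^\infty$ and maps $L^\infty$ into $W^{1,\infty}$. Taking $f=1$ shows that $\beta\in W^{1,\infty}$. So $D_f\mathcal F(0,a_*)$ is an isomorphism of $W^{1,\infty}$.

The implicit function theorem gives an analytic solution $f(a)$ of $\mathcal F=0$, which is real for real $a$. Then $c_a=\tilde c_f\circ T_f^{-1}$ solves the required equation. As $a\to a_*$ we have $v_a\to u_*$ uniformly, so $c_a\to c_*$ in $C^1$. Finally, the substitution $x\mapsto T_fx$ and Step 2 show that $\E(v_a)$ and $\int v_a$ are analytic in $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LS}]
Since $\E$ is bounded on $\mathcal U_\delta$, we may assume $\D\le1$. Let $c,c'\in\mathcal N$ satisfy $c-c'=\K_0*f+g$. Integrating $\Pi''$ along the segment from $c'$ to $c$ and using \eqref{small}, we find
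\[
\|\Pi'(c)-\Pi'(c')\|_1\le\tfrac12\|f\|_1+C\|g\|_\infty .
\]
This has two consequences. First, $\|v_a-v_{a'}\|_1\le C|a-a'|$. Second, let $\lambda$ and $c$ be as in Lemma \ref{lem:gap}, and take $a=(P,\lambda)$ with $P=\K_1*u$. Then $c-c_a=\K_0*(u-v_a)$, and so
\begin{equation}\label{uva}
\|u-v_a\|_1\le2\|u-\bar u\|_1\le C\D^{1/2}.
\end{equation}

For uniformly bounded densities $v,v'$ we have
\begin{equation}\label{expand}
\E(v')-\E(v)=\int\big[\Phi(v')-\Phi(v)-(\K*v)(v'-v)\big]+O\big(\|v'-v\|_1^{1+\alpha'}\big)
\end{equation}
with $\alpha'>0$, because $\K\in L^r_{\rm loc}$ for some $r>1$. Apply this with $v=v_a$ and $v'=v_{a'}$, and use $\Phi(v')-\Phi(v)\ge c_a(v'-v)$. We obtain
\[
j(a')-j(a)\ge\int(P-\K_1*v_a)(v_{a'}-v_a)+(\lambda'-\lambda)\Big(M-\int v_{a'}\Big)-o(|a'-a|).
\]
Since $P=\K_1*u$ and $M=\int u$, it follows that $|\nabla j(a)|\le C\|u-v_a\|_1\le C\D^{1/2}$.

Now apply \eqref{expand} with $v=u$ and $v'=v_a$. Together with \eqref{uva} and Lemma \ref{lem:gap}, this gives
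\[
\E(u)-j(a)=\int_{\Omega'}\big[h(u,c)-h(v_a,c)\big]+O\big(\D^{(1+\alpha')/2}\big)\le C\D^{1/2+\alpha''}
\]
for some $\alpha''>0$. The {\L}ojasiewicz inequality \cite{Lo} states that $|j(a)-j(a_*)|^{1-\theta'}\le C|\nabla j(a)|$ near $a_*$, for some $\theta'\in(0,\frac12]$. Since $j(a_*)=\E(u_*)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
The function $H(t)=\E(u(t))-\E(u_*)$ decreases to $0$, and $-H'\ge\D$ almost everywhere. Suppose that $\|u-u_*\|_\infty\le\delta$ on $[s,t]$, where $s\ge1$. By Proposition \ref{prop:LS}, $-(H^\theta)'\ge\kappa\D^{1/2}$ as long as $H>0$. Once $H$ vanishes, so does $\D$. Hence
\[
\|u(t)-u(s)\|_{(W^{1,\infty})^*}\le\int_s^t\|\J(u)\|_1\le M^{1/2}\int_s^t\D^{1/2}\le CH(s)^\theta .
\]
Interpolation with the uniform H\"older bound gives $\|u(t)-u(s)\|_\infty\le CH(s)^{\theta_1}$ for some $\theta_1>0$.

Choose $s$ with $\|u(s)-u_*\|_\infty+CH(s)^{\theta_1}<\delta$. Then the solution never leaves the $\delta$-neighborhood of $u_*$ after time $s$. It follows that $\|u(t)-u_*\|_\infty\le CH(t)^{\theta_1}$ for $t\ge s$. Also $H'\le-\kappa H^{2(1-\theta)}$, so $H(t)\le Ct^{-1/(1-2\theta)}$. This proves \eqref{rate}.
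\end{proof}

\section{Strictly attractive kernels}\label{sec:ball}

For strictly attractive kernels, regularity can be checked by symmetry. We use two results on bounded steady states in $\R^d$ with $A(y)=y^m$ and $k'<0$. They are radially decreasing up to a translation \cite[Theorem 2.2]{CHVY}. If $m\ge2$, they are unique up to a translation for each mass \cite[Theorem 1.1]{DYY}. Both results hold if $k$ is smooth on $(0,\infty)$, bounded at infinity together with $k'$, and satisfies $|k'(r)|\le Cr^{1-d}$ near $0$. Below we can arrange this by changing $k$ beyond $\diam\Omega$.

\begin{theorem}\label{thm:ball}
Assume (H1) and (H3). Let $\varepsilon=0$ and $A(y)=y^m$ with $m>1$. Let $\K$ be sectorially analytic, with $k'<0$ on $(0,\diam\Omega]$. Let $u$ be a bounded solution of positive mass.
\begin{enumerate}
\item[(i)] If some $u_*\in\omega(u_0)$ vanishes on $\partial\Omega$, and its support is not a largest ball inscribed in $\Omega$, then \eqref{rate} holds.
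\item[(ii)] If $\Omega$ is a ball, then \eqref{rate} holds for some $u_*$, unless every element of $\omega(u_0)$ is radial, positive in $\Omega$ and zero on $\partial\Omega$.
\item[(iii)] If $\Omega$ is a ball, and either $m\ge2$ or $\K$ is Newtonian, then $u(t)$ converges uniformly to a single steady state in all cases.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The extension of $u_*$ by zero is a steady state in $\R^d$. So it is radially decreasing about a point $x_0$, and its support is a ball $\overline B(x_0,R)$. Where $u_*=0$, the vector $\nabla\K*u_*$ is nonzero and points to $x_0$. By assumption $B(x_1,R')\subset\Omega$ for some $x_1$ and some $R'>R$. At a contact point, $n=(x-x_0)/R$ and $(x_0-x_1)\cdot n\ge R'-R$. Thus (c) holds with $e=x_0-x_1$.

(ii) Let $\Omega$ be centered at $0$. By (i) and case (a), it suffices to show that a steady state $v$ which does not vanish identically on $\partial\Omega$ is radially nonincreasing, and hence positive. We use an infinitesimal form of the Steiner symmetrization of \cite{CHVY}.

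Fix a unit vector $e$ and put $c=\K*v$. For each level $l>0$ and each line parallel to $e$, split $\{v>l\}$ into intervals $I$. This gives a layer-cake representation $v=\int1_I\,d\nu(I)$. Let $\sgn I$ be the sign of the $e$-coordinate of the midpoint of $I$. If $\sgn I\ne0$, the endpoint of $I$ nearer to $e^\perp$ is inside $\Omega$, so $v=l$ there. At the other endpoint $v\ge l$. Since $p(v)-c$ is constant on $I$, we get $\sgn I\int_I\partial_ec\ge0$. Hence
\[
0\le\int\sgn I\int_I\partial_ec\;d\nu=\frac12\iint(\sgn I-\sgn I')\int_I\int_{I'}\partial_e\K(x-y)\;d\nu(I)\,d\nu(I').
\]
Since $k'<0$, the last integrand is strictly negative whenever $\sgn I\ne\sgn I'$. So $\sgn I$ is constant $\nu$-almost everywhere.

Suppose that this constant is not $0$. The intervals which end at a boundary point where $v>l$ have positive measure, and for them $\sgn I\int_I\partial_ec>0$. This contradicts $\int v\,\partial_ec=0$. So $v$ is symmetric and nonincreasing in every direction $e$, as claimed.

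(iii) It suffices to show that there is at most one exceptional state of mass $M$. For $m\ge2$ this follows from \cite{DYY}. For the Newtonian kernel and $m\ne2$, the function $w=p(u_*)$ is a positive radial solution of $-\Delta w=\Pi'(w)$ which vanishes on $\partial\Omega$. The radial solutions of this equation are the rescalings $\tau w(\tau^{(q-1)/2}x)$ of a single one. Since $q\ne1$, the radius determines $\tau$.
\end{proof}

\section{A bounded solution which does not converge}\label{sec:non}

In this section $\varepsilon=0$ and $A(y)=y^m$.

\begin{theorem}\label{thm:non}
Let $d\ge4$, $m>1$ and $m\ne2$. There exist a bounded convex domain $\Omega$ of class $C^\infty$, a radial nonincreasing kernel $\K\in C_c^\infty(\R^d)$ which equals $\K(0)-|x|^2/2$ near the origin, and a H\"older continuous $u_0\ge0$, such that the solution of \eqref{eq}--\eqref{bc} is bounded and
\[
\liminf_{t\to\infty}\frac1M\int_\Omega x_2\,u(t)\,dx\le-\frac14,\qquad\limsup_{t\to\infty}\frac1M\int_\Omega x_2\,u(t)\,dx\ge\frac14 .
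\]
In particular, $u(t)$ does not converge, even weakly, and $\omega(u_0)$ is a nontrivial continuum of steady states.
\end{theorem}

The solution consists of two groups of different sizes. The larger one is an anchor: the walls fix its $x_1$-coordinate but let it slide along $x_2$. At each stage, a slightly slanted wall pushes the smaller group away from the anchor, while a weak attraction holds it back. We tune the attraction so that the group escapes only after the slant has carried the pair a long way along $x_2$. The next wall is slanted the other way.

We write $x=(x_1,x_2,x_3,x'')$ with $x''\in\R^{d-3}$. By \emph{symmetric} we mean invariant under $x_3\mapsto-x_3$ and under $x''\mapsto-x''$. For a density $v$ with mass $M$ and center of mass $X_v$, let
\[
\E_0(v)=\int\Phi(v)+\frac M2\int|x-X_v|^2v .
\]
This is the energy for the kernel $-|x|^2/2$. Put $\B_{M,R}(x)=\Pi'\big(\frac M2(R^2-|x|^2)\big)$.

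\begin{lemma}\label{lem:quad}
Let $D$ be open and convex. Suppose that $U=\B_{M,R}(\cdot-X)1_D$ has mass $M$ and center of mass $X$. Then $U$ minimizes $\E_0$ among densities of mass $M$ on $D$. Every minimizer is a translate $U(\cdot-\tau)$, and it also equals $\B_{M,R}(\cdot-X-\tau)1_D$.
\end{lemma}

\begin{proof}
Let $F(v,X)=\int\Phi(v)+\frac M2\int|x-X|^2v=\E_0(v)+\frac{M^2}2|X-X_v|^2$. By convexity of $\Phi$, for each $X$ the unique minimizer of $F(\cdot,X)$ with mass $M$ is a profile $\B_{M,R'}(\cdot-X)1_D$.

Let $T$ be the optimal transport map from $U$ to a competitor $v$. Let $v_s$ be the displacement interpolation, which is supported in $\overline D$. By McCann's theorem \cite{Mc}, $\int\Phi(v_s)$ is convex in $s$. Hence
\[
\E_0(v_s)\le(1-s)\E_0(U)+s\E_0(v)-s(1-s)\frac M2\int|T(x)-x-X_v+X|^2U .
\]
On the other hand, $\E_0(v_s)=F(v_s,X)-O(s^2)\ge\E_0(U)-O(s^2)$. Letting $s\to0$ shows that $\E_0(v)\ge\E_0(U)$, with equality only if $T$ is a translation. A minimizer $v$ also minimizes $F(\cdot,X_v)$, and it has the same maximum as $U$. This gives the last claim.
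\end{proof}

Let $D_1=\{|x_3|<3\}$ and $R_1=\sqrt{10}$. The ball $B(0,R_1)$ meets each face of the slab $D_1$ in a disc of radius $1$. Given $R_2$ and $L$, let $N_1$ be the closed $(R_1+\frac23)$-neighborhood of the segment $Le_1+[-3,3]e_2$. Let $N_2$ be the closed $(R_2+\frac23)$-neighborhood of $[-3,3]e_2$. Put $R=R_1+R_2$.

\begin{lemma}\label{lem:geom}
There are $R_2>R_1$, $L\ge1000R$, and a smooth symmetric convex cylinder $D_2\ni0$, parallel to $e_2$ and with bounded cross-section, such that:
\begin{enumerate}
\item[(i)] $N_1\subset D_2$, and $|x_3|<2.7$ on $D_2\cap N_2$;
\item[(ii)] $(R_2^2-|x|^2)_+^q1_{D_2}$ has center of mass $0$;
\item[(iii)] $(D_2-\tau)\cap B(0,R_2)=D_2\cap B(0,R_2)$ only if $\tau\in\R e_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates $(t,x_3,x'')$, let $S^0$ be the convex hull of
\[
\{t=0,\ x_3=0,\ |x''|\le G\}\quad\text{and}\quad\{t=1,\ x_3^2+|x''|^2\le16\}.
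\]
Its section at $t\in[0,1]$ lies in $\{|x_3|\le4t\}$. As $G\to\infty$, the volume of this section is $G^{d-3}\big(c_d\,t(1-t)^{d-3}+o(1)\big)$, uniformly in $t$. The leading term is maximal at $t=1/(d-2)\le\frac12$. Fix $G$ large. Then choose a smooth, strictly convex, symmetric open set $S\supset S^0$, so close to $S^0$ that every section $S_t$ of maximal volume has $t<0.6$ and lies in $\{|x_3|<2.5\}$.

Let $D_2=\{x:(x_1/\Lambda,x_3,x'')\in S\}$ and
\[
\Psi(t)=\int_{D_2}\big(R_2^2-|x-\Lambda te_1|^2\big)_+^{q+1}dx .
\]
If we let first $\Lambda\to\infty$ and then $R_2\to\infty$, the function $R_2^{-2q-4}\Psi(t)$ converges uniformly to a positive multiple of $|S_t|$. So for large $R_2$, and then large $\Lambda$, the function $\Psi$ attains its maximum at a point $t_2<\frac23$ with $S_{t_2}\subset\{|x_3|<2.6\}$.

Move the origin to $\Lambda t_2e_1$ and put $L=\Lambda(1-t_2)$. Since $R_1+\frac23<4$, (i) holds for large $\Lambda$. Property (ii) follows from $\Psi'(t_2)=0$ and symmetry. For (iii), note that $B(0,R_2)$ contains a point $x\in\partial D_2$. Then $x+\tau$ is a boundary point with the same normal, and $S$ is strictly convex.
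\end{proof}

Since $m\ne2$, we can define masses $M_1,M_2$ by
\[
M_i^{\frac{m-2}{m-1}}=\int_{D_i}\Pi'\big(\tfrac12(R_i^2-|x|^2)\big)\,dx .
\]
Put $\B_i=\B_{M_i,R_i}$ and $U_i=\B_i1_{D_i}$. Then $U_i$ has mass $M_i$ and center of mass $0$. By Lemmas \ref{lem:quad} and \ref{lem:geom}, the minimizers of $\E_0$ on $D_i$ with mass $M_i$ are the $U_i(\cdot-\tau)$, where $\tau_3=0$ if $i=1$ and $\tau\in\R e_2$ if $i=2$.

We now define a family of problems. Let $\mathsf g$ be the Minkowski functional of $D_2$. Let $F$ be smooth, convex and nondecreasing, with $F=0$ on $(-\infty,1-\delta_*]$ and $F(1)=1$. For a smooth convex function $\eta(x_1,x_2)\ge0$ which is small on $D_2\cap\{|x_2|\le L\}$, put
\[
\Omega[\eta]=\Big\{x:\ F(\mathsf g(x))+F\big((x_3^2+\eta)/9\big)+F(x_2^2/L^2)<1\Big\}.
\]
This is a smooth, bounded, symmetric convex subset of $D_1\cap D_2$. By Lemma \ref{lem:geom}(i), we can fix $\delta_*$ so small that
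\[
\Omega[\eta]\cap N_1=\{x_3^2+\eta<9\}\cap N_1,\qquad\Omega[\eta]\cap N_2=D_2\cap N_2 .
\]

Fix a smooth radial nonincreasing kernel $\K^0$ which equals $\K^0(0)-|x|^2/2$ for $|x|\le2R_2+2$ and vanishes for $|x|\ge2R_2+3$. Let $W$ be smooth, radial and nonincreasing, constant for $|x|\le L/2$ and zero for $|x|\ge L$. We call $(\eta,W)$ \emph{admissible} if $\|\eta\|_{C^3}+\|W\|_{C^3}\le h_*$. Here $h_*\le1/100$ is a small constant, and the norms are taken on a fixed ball containing $\Omega[0]\cup N_1\cup N_2$.

To such a pair we associate the solution $u$ in $\Omega=\Omega[\eta]$ with kernel $\K=\K^0+W$ and initial datum
\[
u_0=\big(\mu_\eta\,\B_1(\cdot-Le_1+e_2)+\B_2(\cdot+e_2)\big)1_\Omega .
\]
The factor $\mu_\eta$ normalizes the first mass to $M_1$. By Proposition \ref{prop:known}, these solutions are symmetric, uniformly bounded and equicontinuous. By compactness and uniqueness, they depend continuously on $(\eta,W)\in C^2\times C^2$, uniformly on bounded time intervals.

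Put $u_i=u1_{N_i}$, and let $X_i=(z_i,b_i,0,0)$ be the center of mass of $u_i$. Let $T^*$ be the first time at which $|z_1-L|=\frac14$ or $\max_i|b_i|=3$. Define the energy excess
\[
\X(t)=\sum_{i=1}^2\big(\E_0(u_i(t))-\E_0(U_i)\big).
\]

\begin{lemma}\label{lem:conf}
If $h_*$ is small, the following hold on $[0,T^*)$ for all admissible pairs.
\begin{enumerate}
\item[(i)] We have $u=u_1+u_2$, where $u_i$ has mass $M_i$ and is supported in the interior of $N_i$. The function $\X-\int u_1\,W*u_2$ is nonincreasing, and
\begin{equation}\label{newton}
M_i\dot X_i=-\int_{\partial\Omega}u_i^m\,n\,dS+\int u_i\,\nabla W*u_{3-i}.
\end{equation}
\item[(ii)] For every $\delta>0$ there is $\nu>0$, independent of $(\eta,W)$, such that if $\X\le\nu$ on $[t-1,t]$, then at time $t$
\begin{equation}\label{close}
|z_2|\le\delta,\qquad\|u_i-\B_i(\cdot-X_i)\|_{L^\infty(\Omega)}\le\delta,\qquad\supp u_i\subset\overline B(X_i,R_i+\delta).
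\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\delta_0<\frac18$. We argue on a time interval $[0,T]$, $T<T^*$, on which $|z_2|\le\frac14$ and $u$ is supported in the union of the balls $\overline B(X_i,R_i+2\delta_0)$. We show that these two bounds improve. Since supports propagate with finite speed, they then hold up to $T^*$.

\emph{Step 1} (Shape). On $[0,T]$ the two masses are conserved, and \eqref{newton} follows from the weak formulation. The energy equals $\X-\int u_1W*u_2$ up to a constant. So $0\le\X(t)\le\X(0)+M_1M_2h_*$, and this bound tends to $0$ with $h_*$.

We claim that the quantities
\[
|z_2|,\qquad\|u_i-\B_i(\cdot-X_i)\|_{L^\infty(\Omega)},\qquad\Big|\int_{\partial\Omega}u_i^mn\,dS\Big|
\]
tend to $0$ with $\X$, uniformly in the pair and in time. Take a sequence of pairs and times along which $\X\to0$. After passing to a subsequence, the domains converge in $C^1$ to some $\Omega_\infty$, the $X_i$ converge, and equicontinuous extensions of the $u_i$ converge uniformly. The limit, restricted to $\Omega_\infty$, minimizes $\E_0$ on $D_i$. So it is $U_i(\cdot-X_i)$, and $z_2=0$. The boundary integral converges to
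\[
\int_{\Omega_\infty}\nabla\B_i^m(\cdot-X_i)=-M_i\int(x-X_i)\,U_i(x-X_i)\,dx=0 .
\]
This proves the claim. In particular, $|z_2|$ and $|\dot X_i|$ are as small as we wish if $h_*$ is small.

\emph{Step 2} (Support). Let $r=|x-X_i(t)|$. For $r\le R_i+\frac12$, the drift $V=\nabla\K*u$ equals $-M_i(x-X_i)$ up to an error $O(h_*)$ in $C^1$. The pressure $p=p(u)$ satisfies
\[
\partial_tp=(m-1)p\,(\Delta p-\dv V)+\nabla p\cdot(\nabla p-V).
\]
Consider $\bar p=\vartheta(\varrho(t)-r)_+$ on $\{r\ge R_i\}$, where $R_i<\varrho\le R_i+\delta_0$. It is a supersolution provided that
\[
\dot\varrho\ge|\dot X_i|+(m-1)dM_i\delta_0+\vartheta-M_iR_i+Ch_* .
\]
If $\delta_0$, $\vartheta$ and then $h_*$ are small, this holds whenever $\dot\varrho\ge-\delta_0$. At points of $\partial\Omega$ where $\bar p>0$, we also have
\[
(\nabla\bar p-V)\cdot n\ge(M_i-\vartheta/r)\,(x-X_i)\cdot n-Ch_*>0 .
\]
Indeed, by convexity, $(x-X_i)\cdot n\ge\operatorname{dist}(X_i,\partial\Omega)\ge\kappa$.

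Take first $\varrho=R_i+\delta_0$. For small $h_*$, Step 1 gives $p(u_i)<\bar p$ on $\{r=R_i\}$, and $p(u_i)\le\bar p$ on $\{r\ge R_i\}$ at $t=0$. By comparison, $p(u_i)\le\bar p$ on $\{r\ge R_i\}$ throughout $[0,T]$. This improves the support bound and proves (i).

For (ii) we may assume $\delta<\delta_0$. Let $\varrho$ decrease linearly from $R_i+\delta_0$ to $R_i+\delta$ on $[t-1,t]$. If $\nu$ is small, Step 1 gives $p(u_i)<\vartheta\delta$ on $\{r=R_i\}$ during this time. Comparison and Step 1 then yield \eqref{close}.
\end{proof}

We turn to the perturbations. For $n\ge0$ set
\[
\sigma_n=4^{-n}L^{-2},\quad s_n=(-1)^n\frac{\sigma_n}{20},\quad\zeta_0=L,\quad\zeta_{n+1}=\zeta_n+10\sigma_n,\quad r_n=\zeta_n+5\sigma_n-R .
\]
Let $\Theta$ be smooth and convex, with $\Theta=0$ on $(-\infty,0]$ and $\Theta'>0$ on $(0,\infty)$. Let $\psi\ge0$ be smooth, and positive exactly on $(0,1)$. Define $\eta_{-1}=\Theta(\zeta_0-1-x_1)$ and, for $n\ge0$,
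\begin{align*}
\eta_n&=\Theta(\zeta_n+7\sigma_n-1-x_1-s_nx_2)+\Theta(\zeta_{n+1}-1-x_1),\\
W_n(x)&=\int_{|x|}^\infty\psi(r_n-r)\,dr .
\end{align*}
The two terms of $\eta_n$ are the \emph{slanted} and the \emph{straight} wall of stage $n$. Note that $|s_nx_2|\le\sigma_n/2$ on $N_1$. The $n$-th problem is given by
\[
\eta^{(n)}=\sum_{j=-1}^{n-1}h_j\eta_j,\qquad W^{(n)}=\sum_{j=0}^{n-1}h_ja_jW_j,
\]
where $h_j>0$ and $a_j\ge0$ are to be chosen.

On $N_1$ we have $\eta^{(n)}\le h_*(\zeta_n-1-x_1)_+$. On the ball $B(\zeta_ne_1+be_2,R_1)$ we have $x_3^2\le9-2(\zeta_n-1-x_1)$ where $x_1\le\zeta_n-1$. Hence, for $|b|\le3$,
\begin{equation}\label{fits}
U_1(\cdot-\zeta_ne_1-be_2)\ \text{ is supported in the closure of }\Omega[\eta^{(n)}].
\end{equation}

Write
\[
z=z_1,\qquad\xi=b_1-b_2,\qquad\bar b=\frac{M_1b_1+M_2b_2}{M_1+M_2}.
\]
We say that the $n$-th problem has property $(P_n)$ if $T^*=\infty$, $\X(t)\to0$, and $z,\xi,\bar b$ have limits as $t\to\infty$ which satisfy
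\begin{equation}\label{Pn}
|z-\zeta_n|<\sigma_n,\qquad|\xi|<10\sqrt{R\sigma_n},\qquad-\tfrac32<(-1)^n\bar b<-\tfrac12 .
\end{equation}
By \eqref{fits}, the solution of the $0$-th problem is stationary, with $\bar b=-1$. So $(P_0)$ holds for small $h_{-1}$.

\begin{proposition}\label{prop:step}
Suppose that $(\eta^{(n)},W^{(n)})$ has norm less than $h_*$ and satisfies $(P_n)$. Then there is $a_*>0$ such that, for every sufficiently small $h_n>0$, property $(P_{n+1})$ holds for some $a_n\in[0,a_*]$.
\end{proposition}

\begin{proof}
We assume that $n$ is even; otherwise reverse the sign of $x_2$ below. We drop the index $n$ from $\sigma,s,\zeta,h,a$. The constants $C$ and $\kappa$ may depend on the $n$-th problem, but not on $h$, $a$ or $a_*$. The number $a_*$ is fixed in Step 4, and $h$ is small depending on it.

\emph{Step 1} (Setting). Fix $\delta\ll\sigma$, small also compared with the value of $\B_1$ at radius $R_1-\sigma/300$ and that of $\B_2$ at radius $R_2-\sigma/8$. Let $\nu$ be given by Lemma \ref{lem:conf}. Choose $t_0\ge1$ such that the solution of the $n$-th problem satisfies $\X<\nu/2$ and \eqref{Pn} on $[t_0-1,t_0]$. For small $h$, the same is true for the $(n+1)$-th problem, for all $a\in[0,a_*]$. We study this problem from time $t_0$ on, for as long as
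\begin{equation}\label{region}
\X<\nu,\qquad\zeta-\sigma<z<\zeta_{n+1}+\sigma,\qquad|\xi|<20\sqrt{R\sigma},\qquad|\bar b|<2 .
\end{equation}
These inequalities imply $t<T^*$ and \eqref{close}. The two supports are then at distance at least $\zeta-R-2\sigma$, which exceeds $r_j$ for all $j<n$. So the earlier kernels $W_j$ do not act. By Lemma \ref{lem:conf}(i), $\X(t)\le\X(t_0)+Cha\le3\nu/4$.

\emph{Step 2} (The forces). Let $\eta=\eta^{(n)}+h\eta_n$. In the variables $(x_1,x_2)$, the force exerted by the wall on $u_1$ is $-\int\nabla\eta\,d\pi$, where
\[
d\pi=\frac{u_1^m\,dS}{|\nabla(x_3^2+\eta)|}\quad\text{on }\partial\Omega\cap N_1 .
\]
Consider a boundary point with $x_1=z-1-l$ and $l\ge\sigma/32$. There $\eta\le h_*(l+\sigma)+Ch\le l$, so
\[
|x-X_1|^2\ge(1+l)^2+9-l\ge R_1^2+l .
\]
By \eqref{close}, $\pi$ is therefore carried by $\{x_1>z-1-\sigma/32\}$. In particular, the earlier slanted walls do not act. Again by \eqref{close}, the density of $\pi$ is bounded above, and it is bounded below over the disc
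\[
|(x_1-z,\,x_2-b_1,\,x'')|\le1-\sigma/32 .
\]

Let $f_0\ge0$ be the $e_1$-force of the earlier straight walls. Let $f$ and $g$ be the $e_1$- and $e_2$-forces of $h\eta_n$. The definition of $\eta_n$ now gives $0\le g\le sf$, $f\le Ch$, and
\begin{equation}\label{walls}
\begin{aligned}
f_0&\ge\kappa\ &&\text{if }z\le\zeta-\sigma/2,&\quad f_0&=0\ &&\text{if }z\ge\zeta+\sigma,\\
g&\ge\kappa h\ &&\text{if }z\le\zeta+6\sigma,&\quad g&=0\ &&\text{if }z\ge\zeta+8\sigma,\\
f&\ge\kappa h\ &&\text{if }z\le\zeta_{n+1}-\sigma/8,&\quad f&=0\ &&\text{if }z\ge\zeta_{n+1}+\sigma/16 .
\end{aligned}
\end{equation}

For the attraction, put
\[
d\varpi=ha\,\frac{\psi(r_n-|x-y|)}{|x-y|}\,u_1(x)u_2(y)\,dx\,dy,\qquad\phi=\int d\varpi,\qquad\phi_j=\int(x-y)_j\,d\varpi .
\]
Then $\frac L2\phi\le\phi_1\le L\phi$ and $\phi\le Cha$. Moreover,
\begin{equation}\label{attr}
\phi=0\ \text{ if }z\ge\zeta+\tfrac{11}2\sigma,\qquad\phi\ge\kappa ha\ \text{ if }z\le\zeta+3\sigma .
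\end{equation}
The first statement follows from \eqref{close}. For the second, we have $|X_1-X_2|\le z+\delta+\xi^2/L\le\zeta+4\sigma$. Consider the two points of the segment $[X_1,X_2]$ at distance $R_i-\sigma/4$ from $X_i$. Their mutual distance lies in $[r_n-\frac12,r_n-\frac\sigma2]$, and $u_i\ge\kappa$ near them.

On the support of $\varpi$, the vector $v=(x-X_1)-(y-X_2)$ satisfies $|v|\le R+2\delta$. It also satisfies $v_1\le r_n-z+z_2\le-R+6\sigma+\delta$. Hence $|v_2|\le4\sqrt{R\sigma}$, and so
\begin{equation}\label{align}
|\phi_2-\xi\phi|\le4\sqrt{R\sigma}\,\phi .
\end{equation}
The boundary of $D_2$ is parallel to $e_2$. Therefore \eqref{newton} gives
\begin{equation}\label{ode}
M_1\dot z=f_0+f-\phi_1,\qquad M_1\dot b_1=g-\phi_2,\qquad M_2\dot b_2=\phi_2 .
\end{equation}

\emph{Step 3} (Invariance). For small $h$, \eqref{walls}--\eqref{ode} show that $\dot z>0$ when $z\le\zeta-\sigma/2$, and that $\dot z=0$ when $z\ge\zeta_{n+1}+\sigma/16$. So the bounds on $z$ in \eqref{region} persist. We also have
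\begin{equation}\label{bbar}
0\le(M_1+M_2)\,\dot{\bar b}=g\le s\,(M_1\dot z+L\phi).
\end{equation}
Let $1/M_*=1/M_1+1/M_2$ and $\tau(t)=M_*^{-1}\int_{t_0}^t\phi$. Then $\dot\xi=g/M_1-\phi_2/M_*$. We integrate this using \eqref{align} and \eqref{bbar}. Since $\tau$ is nondecreasing and $z$ varies by less than $1$, we have $\int_{t_0}^te^{\tau(t')-\tau(t)}\dot z\,dt'\le1$. Hence
\begin{equation}\label{xi}
|\xi(t)|\le e^{-\tau(t)}|\xi(t_0)|+4\sqrt{R\sigma}+s(1+L)\le\big(10e^{-\tau(t)}+\tfrac92\big)\sqrt{R\sigma}.
\end{equation}
Thus \eqref{region} can fail only if $\bar b$ reaches $2$.

\emph{Step 4} (Choice of $a$). Let $\mathcal S$ be the set of $a\in[0,a_*]$ for which $z$ reaches $\zeta+6\sigma$ at a time $t>t_0$ when $\bar b<1$. At this level $\dot z>0$. By continuous dependence, $\mathcal S$ is therefore open in $[0,a_*]$.

We have $0\in\mathcal S$. Indeed, for $a=0$ we have $\dot z\ge\kappa h$ up to the level $\zeta+6\sigma$, and by \eqref{bbar} the quantity $\bar b$ increases by at most $s$ on the way.

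At the level $z=\zeta+3\sigma$ we have $M_1\dot z\le Ch-\kappa ha$. Fix $a_*$, independently of $h$, so that this is negative for $a=a_*$. Then $a_*\notin\mathcal S$. Consequently $\bar a=\sup\mathcal S$ does not belong to $\mathcal S$.

For $a=\bar a$ we have $z<\zeta+6\sigma$ as long as $\bar b<1$, and so $\dot{\bar b}\ge\kappa h$. Thus $\bar b(t')=\frac34$ at some finite time $t'$, and $z<\zeta+6\sigma$ on $[t_0,t']$. Choose $a_n\in\mathcal S$ close to $\bar a$. For this value, $z$ reaches $\zeta+6\sigma$ at a time when $\frac12<\bar b<1$.

\emph{Step 5} (The limit). After that time, $\phi=0$ and $z$ is nondecreasing. By \eqref{bbar}, $\bar b$ increases by at most a further $s$. So \eqref{region} holds forever, and $\frac12<\bar b<\frac32$. By \eqref{walls}, $z$ converges to a point of $[\zeta_{n+1}-\sigma/8,\zeta_{n+1}+\sigma/16]$, and $b_1,b_2$ are eventually constant.

The total increase of $\bar b$ exceeds $1$. So \eqref{bbar} gives $1\le s(1+L\tau(\infty))$, and hence $\tau(\infty)\ge4$. By \eqref{xi}, the final value of $|\xi|$ is less than $5\sqrt{R\sigma}=10\sqrt{R\sigma_{n+1}}$. This proves \eqref{Pn} with $n+1$ in place of $n$.

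It remains to show that $\X\to0$. Each limit point is a steady state $v_1+v_2$ whose two parts do not interact. So $p(v_i)+\frac{M_i}2|x-X_{v_i}|^2$ is locally constant on $\{v_i>0\}$. Each component of this set is therefore the intersection of $\Ob$ with a ball centered at $X_{v_i}$, and there is only one. By Lemma \ref{lem:quad}, $v_i$ minimizes $\E_0$ on $\Omega$. By \eqref{fits}, a translate of $U_1$ is a competitor, and so is $U_2$. Hence $\E_0(v_i)=\E_0(U_i)$, and $\X\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Start from $(P_0)$, with $\|h_{-1}\eta_{-1}\|_{C^3}\le h_*/2$, and apply Proposition \ref{prop:step} repeatedly. Let $\bar b^{(n)}(t)$ be the $x_2$-coordinate of the center of mass in the $n$-th problem. At stage $n$, choose $t_n\ge n$ with $(-1)^n\bar b^{(n)}(t_n)<-\frac12$. Then choose $h_n$ so small that
\[
\|h_n\eta_n\|_{C^{n+3}}+\|h_na_*W_n\|_{C^{n+3}}\le2^{-n-3}h_*
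\]
and
\[
|\bar b^{(n+1)}(t_j)-\bar b^{(n)}(t_j)|\le2^{-n-3}\quad\text{for all }j\le n .
\]
The second condition can be met by continuous dependence.

The pairs $(\eta^{(n)},W^{(n)})$ converge in $C^\infty$ to an admissible pair $(\eta,W)$. The domain $\Omega[\eta]$ and the kernel $\K^0+W$ have the properties stated in the theorem. By continuous dependence once more, the associated solution satisfies
\[
\frac{(-1)^j}M\int_\Omega x_2\,u(t_j)\,dx\le-\frac14\quad\text{for every }j\ge0 .\qedhere
\]
\end{proof}

\begin{remark}
The data in Theorem \ref{thm:non} satisfy (H1)--(H3). The problem is subcritical in the sense of \cite{BRB,Gal}, because the kernel is bounded. By Theorem \ref{thm:conv}, with the same $\Omega$, $\K$ and $A$, every solution converges for every $\varepsilon>0$. Thus the failure of convergence is caused by the degeneracy. The restriction $m\ne2$ was used only to obtain groups of two different radii, and $d\ge4$ only in Lemma \ref{lem:geom}.
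\end{remark}

\end{document}
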